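\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LP}{\mathscr{LP}}
\newcommand{\LY}{\mathscr{LY}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Zero-preservers on Bargmann--Fock spaces: the exact range]{Zero-preservers on Bargmann--Fock spaces: \\ the exact range}
\author{Claude}
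\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a non-degenerate Laguerre--P\'olya or Lee--Yang preserver is bounded between two weighted Bargmann--Fock spaces, for all weights and all exponents $0<p,q\leq\infty$. We also find the Laguerre--P\'olya functions to which it extends by continuity. Both answers are governed by a nonnegative matrix attached to the symbol. As an application, a ferromagnetic pair interaction preserves the Lee--Yang property of a positive measure whenever the partition function is finite.
\end{abstract}

\maketitle

\section{Introduction}
Linear operators that respect restrictions on zeros have been studied since Laguerre, P\'olya and Schur \cite{PS}. Lieb and Sokal \cite{LS} showed that such operators, acting on entire functions of order two, account for the Lee--Yang theorem \cite{LY} and for Newman's extension of it \cite{New}. Borcea and Br\"and\'en \cite{BBI} classified the preservers on polynomials by their symbols, and Br\"and\'en \cite{Br} carried the classification over to the weighted Bargmann--Fock spaces $\FF_\alpha$. He proved that a preserver is bounded from $\FF_\alpha$ to $\FF_\beta$ if its symbol lies in $\FF_{\beta\oplus\alpha^{-1}}$, and only if its symbol lies in $\FF_{\beta\oplus\gamma}$ for all $\gamma\gg\alpha^{-1}$. These conditions do not meet. For $\alpha=\beta$ the first fails for the identity, and the second holds for the unbounded operator $d/dz$. Later work has treated other zero sets \cite{BC} and spectral questions in finite dimensions \cite{Ho,Wei}, but to our knowledge the gap has remained.

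In this paper we close it. We attach a symmetric nonnegative matrix to every Laguerre--P\'olya function of several variables (Theorem \ref{gauss}), and use it to give a necessary and sufficient condition for a preserver to be bounded (Theorem \ref{main}). The sufficient condition of \cite{Br} turns out to describe precisely the compact preservers. We then find the maximal domain of a preserver (Theorem \ref{domain}) and the exact weights for which it maps one Laguerre--P\'olya class into another (Theorem \ref{classes}). This leads to a Lee--Yang theorem for positive measures with no decay hypothesis beyond finiteness of the partition function (Theorem \ref{measure}).

\section{Gaussian parts of Laguerre--P\'olya functions}

Let $\Pi=\{\zeta\in\CC:\Re\zeta>0\}$ and $\RR_+=(0,\infty)$. Unless a norm is named, convergence of entire functions is uniform on compact sets. Let $\LY_N$ be the set of \emph{nonzero} entire functions on $\CC^N$ that are limits of polynomials without zeros in $\Pi^N$. By Hurwitz' theorem they have no zeros in $\Pi^N$. The complex Laguerre--P\'olya class $\LP_N$ consists of the functions $f(-iu)$ with $f\in\LY_N$. We work with $\LY_N$, where the signs are simpler, and translate in Remark \ref{dictionary}.

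We write $u\cdot v=\sum_ju_jv_j$, $\one=(1,\ldots,1)$, and $x\ll y$ if $x_j<y_j$ for all $j$. A vector $\alpha\in\RR_+^N$ is identified with the corresponding diagonal matrix. A matrix is \emph{nonnegative} if its entries are, and $\rho$ denotes spectral radius. An entire function $g$ has \emph{minimal type} if $|g(u)|\leq C_\epsilon e^{\epsilon|u|^2}$ for every $\epsilon>0$. Such functions form an algebra, closed under differentiation and affine substitutions.

For $f\in\LY_N$ let $h=\nabla f/f$ on $\Pi^N$. The following lemma is classical, see e.g. \cite{Le,LS,Si}.

\begin{lemma}\label{mono}
If $f\in\LY_N$, then $\Re h_j\geq0$ on $\Pi^N$ for all $j$. Moreover $|f(x+iy)|\leq|f(x'+iy)|$ whenever $x,x',y\in\RR^N$ and $|x_j|\leq x_j'$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a polynomial. Factoring it in $u_j$ gives the first statement, so $|f|$ is nondecreasing in each $x_j$ on $\overline{\Pi}^N$. Suppose that no $x_j$ is zero. Substitute $u_j=\zeta|x_j|+iy_j$ if $x_j<0$, and $u_j=x_j+iy_j$ otherwise. The resulting polynomial $p(\zeta)$ has no zeros in $\Pi$, so $|p(-1)|\leq|p(1)|$. The second statement follows.
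\end{proof}

We need three standard facts about a holomorphic function $\varphi$ with $\Re\varphi\geq0$. On $\Pi$, the Herglotz representation and Harnack's inequality give
\begin{gather}
c:=\lim_{t\to+\infty}\varphi(t)/t \ \text{ exists in } [0,\infty), \text{ and } \Re\varphi(\zeta)\geq c\Re\zeta; \label{herglotz}\\
\Re\varphi(t)/t \ \text{ is nonincreasing and } \ t\Re\varphi(t) \ \text{ is nondecreasing on } \RR_+. \label{harnack}
\end{gather}
On $\Pi^N$, the Schwarz--Pick lemma for the polydisc gives
\begin{equation}\label{pick}
\sum_kx_k|\partial_k\varphi(x+iy)|\leq\Re\varphi(x+iy).
\end{equation}

For $N=1$ the next theorem is part of the classical product representation \cite[Chapter VIII]{Le}. The class in several variables is discussed in \cite[Chapter IX]{Le} and \cite{BBI}. What we need here is that the leading growth of $f$ is a single quadratic form.

\begin{theorem}\label{gauss}
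For each $f\in\LY_N$ there is a unique symmetric matrix $A=A_f$ such that
$$
f(u)=e^{u\cdot Au/2}g(u)
$$
with $g$ of minimal type. The matrix $A$ is nonnegative, $\Re(\partial_jg/g)\geq0$ on $\Pi^N$ for all $j$, and $Ax=\lim_{t\to\infty}h(tx)/t$ for $x\in\RR_+^N$.
\end{theorem}

\begin{proof}
The components of $h(tu)/t$ have nonnegative real parts, and by \eqref{herglotz} they converge to nonnegative limits on $\RR_+^N$ as $t\to\infty$. By Vitali's theorem $h(tu)/t$ converges, locally uniformly on $\Pi^N$, to a map $H$. It is homogeneous of degree one, and $\partial_kH_j=\partial_jH_k$.

Let $x\in\RR_+^N$ and $y\in\RR^N$. Since $h_j(tx+iy)/t\to H_j(x)$, we may apply \eqref{herglotz} to $\zeta\mapsto h_j(\zeta x+iy)$ and get
\begin{equation}\label{lower}
\Re h_j(x+iy)\geq H_j(x).
\end{equation}
Rescaling and letting $t\to\infty$ gives $\Re H_j(x+iy)\geq H_j(x)$. Expanding at $y=0$, we see that the Hessian of each $H_j$ at $x$ is negative semidefinite. On the other hand $\partial_kH_l$ is homogeneous of degree zero, so by Euler's identity
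$$
\sum_jx_j\,\partial_k\partial_lH_j=\sum_jx_j\,\partial_j(\partial_kH_l)=0.
$$
Hence all these Hessians vanish, and $H(u)=Au$ with $A$ symmetric and nonnegative. Put $g=fe^{-u\cdot Au/2}$. Then \eqref{lower} gives $\Re(\partial_jg/g)\geq0$, and by integration $t^{-2}\log|g(tu)|\to0$ locally uniformly on $\Pi^N$.

To bound $g$, let $v\in[1,2]^N$, $0<\delta<1$, $|\zeta|=r$ and $\zeta'=|\Re\zeta|+\delta r+i\Im\zeta$. The points $\zeta'v/r$ stay in a compact subset of $\Pi^N$, and $|f(\zeta v)|\leq|f(\zeta'v)|$ by Lemma \ref{mono}. Thus
$$
\log|g(\zeta v)|\leq\log|g(\zeta'v)|+\tfrac12\Re(\zeta'^2-\zeta^2)\,v\cdot Av\leq o(r^2)+\tfrac32\delta r^2\,v\cdot Av.
$$
So $|g(\zeta v)|\leq C_\epsilon e^{\epsilon|\zeta|^2}$ for every $\epsilon>0$, uniformly in $v$. By Cauchy's estimate the homogeneous part $g_k$ of degree $k$ satisfies $|g_k|\leq C_\epsilon(2e\epsilon/k)^{k/2}$ on $[1,2]^N$. A univariate polynomial of degree at most $k$ that is bounded by $1$ on $[1,2]$ is bounded by $11^k$ on the unit disc, by Bernstein's inequality. Applying this in each variable gives
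$$
|g_k(u)|\leq C_\epsilon(2e\epsilon/k)^{k/2}11^{Nk}|u|^k \quad (u\in\CC^N).
$$
Summing over $k$ yields $|g(u)|\leq C_\epsilon'\exp(c_N\epsilon|u|^2)$, so $g$ has minimal type.

For uniqueness, suppose that $g_2=e^qg_1$, where $q$ is a quadratic form and $g_1,g_2$ are nonzero and of minimal type. For generic $v$, Jensen's formula shows that the mean of $\bigl|\log|g_j(\zeta v)|\bigr|$ over $|\zeta|=r$ is $o(r^2)$. Hence $q(v)=0$.
\end{proof}

We also need a bound that is uniform in $f$. Bounds in terms of a few derivatives at one point go back to Sz\'asz \cite{Sz}, and multivariate versions are in \cite[Theorem 6.6]{BBI} and \cite{Kn}. The following one loses nothing in the exponent: equality holds for $f=e^{u\cdot Au/2}$, $a\in\RR_+^N$ and $u\in\RR a$.

\begin{theorem}\label{szasz}
Let $f\in\LY_N$, $a\in\Pi^N$ and $d_j=\Re h_j(a)/\Re a_j$. Then for all $u\in\CC^N$,
$$
|f(u)|\leq|f(a)|\exp\Bigl(\Re\bigl(h(a)\cdot(u-a)\bigr)+\frac12\sum_jd_j|u_j-a_j|^2\Bigr).
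$$
\end{theorem}

\begin{proof}
The right-hand side is even in each $\Re u_j$, so by Lemma \ref{mono} we may assume $u\in\Pi^N$. The map $\zeta\mapsto(\Im\zeta,|\zeta|^2)$ is a diffeomorphism of $\Pi$ onto a convex set. Hence there is a path $\omega(s)=x(s)+iy(s)$ in $\Pi^N$, with $\omega(0)=a$ and $\omega(1)=u$, along which all $y_j$ and $|\omega_j|^2$ are affine in $s$. Differentiating these relations gives
$$
\ddot\omega_j=-\frac{|\dot\omega_j|^2}{x_j},\qquad \dot\omega_j(0)=u_j-a_j+\frac{|u_j-a_j|^2}{2\Re a_j}.
$$
Since $\partial_kh_j=\partial_jh_k$, the inequality of arithmetic and geometric means and \eqref{pick} give
$$
\sum_{j,k}|\partial_kh_j||\dot\omega_j||\dot\omega_k|\leq\sum_j\frac{|\dot\omega_j|^2}{x_j}\sum_kx_k|\partial_kh_j|\leq\sum_j\frac{|\dot\omega_j|^2}{x_j}\Re h_j=-\Re(h\cdot\ddot\omega).
$$
Thus $\log|f(\omega(s))|$ is concave. The theorem says that at $s=1$ it lies below its tangent at $s=0$.
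\end{proof}

For $\alpha\in\RR_+^N$ and $0<p\leq\infty$, let $\FF_\alpha^p$ be the space of entire functions $f$ for which $f(u)\exp(-\frac12\sum_j\alpha_j|u_j|^2)$ lies in $L^p(\CC^N)$, with the corresponding (quasi-)norm $\|f\|_{p,\alpha}$; see \cite{Ba,Zh}. Put $\FF_\alpha=\FF_\alpha^2$ and $\LY_\alpha=\LY_N\cap\FF_\alpha$.

\begin{corollary}\label{member}
A function $f\in\LY_N$ lies in $\FF_\alpha$ if and only if $\rho(\alpha^{-1}A_f)<1$. In that case every sequence in $\LY_N$ that converges to $f$ eventually lies in $\FF_\alpha$, and converges to $f$ in norm.
\end{corollary}

\begin{proof}
Let $r=\rho(\alpha^{-1}A_f)=\|\alpha^{-1/2}A_f\alpha^{-1/2}\|$. If $r\geq1$, take a nonzero $v\geq0$ with $A_fv=r\alpha v$. By \eqref{lower}, $|f(u)|\exp(-\frac12\sum_j\alpha_j|u_j|^2)$ is positive and nondecreasing on every ray in $\Pi^N$ with direction $v$. Hence $f\notin\FF_\alpha$.

If $r<1$, then $v=(I-\alpha^{-1}A_f)^{-1}\one$ satisfies $v\in\RR_+^N$ and $A_fv\ll\alpha v$. For $a=tv$ with $t$ large, the numbers in Theorem \ref{szasz} satisfy $d_j<\alpha_j$. If $f_k\to f$, then $f_k(a)\to f(a)$ and $\nabla f_k(a)\to\nabla f(a)$. So for large $k$ the theorem bounds $|f|$ and $|f_k|$ by $C\exp(\frac12\sum_j\alpha_j'|u_j|^2)$, with fixed $C$ and $\alpha'\ll\alpha$. Now use dominated convergence.
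\end{proof}

\section{Bounded preservers on weighted Bargmann--Fock spaces}

A linear operator $T:\CC[z_1,\ldots,z_n]\to\CC[[z_1,\ldots,z_m]]$ is a \emph{Lee--Yang preserver} if it maps the polynomials in $\LY_n$ into $\LY_m\cup\{0\}$. Its \emph{symbol} is $G_T(z,w)=\sum_{\gamma\in\NN^n}T(z^\gamma)w^\gamma/\gamma!$. The main theorem of \cite{Br} reads as follows in this normalization. Only its first sentence is used below.

\begin{theorem}[{\cite[Theorems 2.3, 3.1 and 4.2]{Br}}]\label{branden}
If $G_T\in\LY_{m+n}$ then $T$ is a Lee--Yang preserver, and the converse holds if $T$ has rank at least two. If $G_T\in\LY_{\beta\oplus\alpha^{-1}}$, then $T$ extends to a bounded operator from $\FF_\alpha$ to $\FF_\beta$ that maps $\LY_\alpha$ into $\LY_\beta\cup\{0\}$.
\end{theorem}

The preservers of rank one are products of an arbitrary functional and a fixed function, and we leave them aside unless their symbol is in $\LY_{m+n}$. So \emph{from now on $G_T\in\LY_{m+n}$}. Write $u=(z,w)$ and, for $\alpha\in\RR_+^n$ and $\beta\in\RR_+^m$,
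$$
A=A_{G_T}=\begin{pmatrix}P&Q\\Q^\top&R\end{pmatrix},\qquad D=\beta\oplus\alpha^{-1},\qquad M=D^{-1/2}AD^{-1/2}.
$$
Here $P$ corresponds to the $z$-variables and $R$ to the $w$-variables. Join $u_j$ and $u_k$ by an edge if $A_{jk}>0$, and call the connected components \emph{blocks}. A block $S$ is \emph{critical} if the principal submatrix $M_S$ has spectral radius $1$. It is a \emph{$z$-block} if it contains only $z$-variables, a \emph{$w$-block} if it contains only $w$-variables, and \emph{mixed} otherwise.

We say that $T$ is \emph{bounded} from $\FF_\alpha^p$ to $\FF_\beta^q$ if $\|Tf\|_{q,\beta}\leq C\|f\|_{p,\alpha}$ for all polynomials $f$.

\begin{theorem}\label{main}
Let $0<p,q\leq\infty$. Then $T$ is bounded from $\FF_\alpha^p$ to $\FF_\beta^q$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\rho(M)\leq1$.
\item $G_T(u)=e^{u\cdot Au/2+ic\cdot u}g_0(u)$, where $g_0$ does not depend on the variables in critical blocks, and $c\in\RR^{m+n}$ is supported on the critical blocks and orthogonal to $\ker(D+A)$.
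\item $p\leq q$ if there is a critical mixed block, $q=\infty$ if there is a critical $z$-block, and $p\leq1$ if there is a critical $w$-block.
\end{enumerate}
In that case the integral \eqref{int} below extends $T$ to a bounded operator on all of $\FF_\alpha^p$.
\end{theorem}

Conditions (2) and (3) are void when $\rho(M)<1$. When $\rho(M)=1$ they force $T$ to have a purely Gaussian tensor factor. Operators with Gaussian symbols are well studied, see \cite[Chapter 5]{Fo} and, for unequal exponents, \cite{SZ}. An orthogonality condition like the one in (2) occurs for composition operators \cite{CMS}. The point of the theorem is that at the endpoint nothing but a Gaussian can occur in the critical variables.

\begin{corollary}\label{hilbert}
Consider $T$ as an operator from $\FF_\alpha$ to $\FF_\beta$.
\begin{enumerate}
\item[(a)] $T$ is bounded if and only if (1) and (2) hold and all critical blocks are mixed.
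\item[(b)] $T$ is bounded if and only if $T$ and its formal adjoint, whose symbol is $\overline{G_T(\overline w,\overline z)}$, are bounded on the normalized reproducing kernels.
\item[(c)] The following are equivalent: $T$ is compact; $T$ is in every Schatten class; $\rho(M)<1$; $G_T\in\FF_{\beta\oplus\alpha^{-1}}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{dictionary}
The rotation $Uf(z)=f(-iz)$ is an isometry of every $\FF_\alpha^p$. An operator $T'$ is a Laguerre--P\'olya preserver if and only if $T=U^{-1}T'U$ is a Lee--Yang preserver, and $G_{T'}(z,-w)=G_T(-iu)$. So our results apply to all Laguerre--P\'olya preservers of rank at least two. The matrix $A$ is then defined by $G_{T'}(z,-w)=e^{-u\cdot Au/2}g(u)$ with $g$ of minimal type, and the exponential in (2) becomes $e^{-u\cdot Au/2+c\cdot u}$.

For a real preserver of rank at least three, one of $G_{T'}(z,\pm w)$ is in $\LP_{m+n}$ \cite[Theorem 2.5]{Br}. Composing with the isometry $f(z)\mapsto f(-z)$ interchanges the two cases, so Theorem \ref{main} also decides the boundedness of real preservers.
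\end{remark}

\begin{example}\label{diff}
Let $T=g(\partial/\partial z)$ with $g\in\LY_n$, so that $G_T=e^{z\cdot w}g(w)$. Then $P=0$, $Q=I$, $R=A_g$, and all blocks are mixed. Taking a Schur complement in $D-A$, we see that $\rho(M)\leq1$ if and only if $\alpha^{-1}-\beta^{-1}-A_g$ is positive semidefinite.

Let $n=1$ and $A_g=r$. At the endpoint $\alpha^{-1}-\beta^{-1}=r$, which is not reached in \cite[Example 3.6]{Br}, the operator $T:\FF_\alpha\to\FF_\beta$ is bounded if and only if $g(w)=Ce^{rw^2/2+icw}$, where $c$ is real and $c=0$ if $r=0$.
\end{example}

Composing $T$ with dilations replaces $G_T(u)$ by $G_T(D^{-1/2}u)$. In the proofs we therefore assume $\alpha=\one$ and $\beta=\one$, so that $A=M$, and we drop the weights from the notation. Put
$$
K(u)=|G_T(u)|e^{-|u|^2/2},\qquad V=\ker(I-M)+i\ker(I+M),
$$
where the kernels are taken in $\RR^{m+n}$. By the Perron--Frobenius theorem each block $S$ carries an eigenvector of $M$ for the eigenvalue $\rho(M_S)$ that is positive on $S$ and zero elsewhere. We call it the \emph{Perron vector} of $S$.

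\begin{lemma}\label{rigid}
The function $K$ is bounded if and only if (1) and (2) hold. In that case $K$ is invariant under translation by $V$, and $K(u)\leq C\exp(-\delta\dist(u,V)^2)$ for some $\delta>0$. Moreover $V$ is a direct sum of real subspaces $V_S$, one for each critical block $S$, and every nonzero vector in $V_S$ has support exactly $S$.
\end{lemma}

\begin{proof}
Write $G_T=e^{u\cdot Mu/2}g$, and suppose that $K$ is bounded. Let $S$ be a block with $r=\rho(M_S)\geq1$ and Perron vector $v$. Fix $a\in\Pi^{m+n}$ and put $\varphi(\zeta)=v\cdot(\nabla g/g)(a+\zeta v)$. Then $\Re\varphi\geq0$ on $\Pi$ by Theorem \ref{gauss}, and for $s>0$
$$
\frac{d}{ds}\log K(a+sv)=\Re\varphi(s)+(r-1)\,v\cdot(\Re a+sv).
$$
Hence $r=1$, which proves (1), and $\int_1^\infty\Re\varphi(s)\,ds<\infty$. By \eqref{harnack} we have $\Re\varphi(s)\geq\Re\varphi(1)/s$ for $s\geq1$, so $\Re\varphi(1)=0$. For $j\in S$ the nonnegative function $\Re(\partial_jg/g)$ thus vanishes at the interior point $a+v$, and $\partial_jg/g$ is an imaginary constant $ic_j$. This gives the factorization in (2).

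Whenever (1) and this factorization hold,
$$
K(x+iy)=\exp\Bigl(-\tfrac12x\cdot(I-M)x-\tfrac12y\cdot(I+M)y-c\cdot y\Bigr)|g_0(x+iy)|.
$$
Both quadratic forms are positive semidefinite, and they are definite on the non-critical blocks. The function $g_0$ has minimal type and depends only on these blocks. So $K$ is unbounded if $c$ is not orthogonal to $\ker(I+M)$. If it is orthogonal, the invariance and the estimate follow.

Finally, let $S$ be critical and $M_Sy=\pm y$. The vector $\tilde y=(|y_j|)_j$ satisfies $M_S\tilde y\geq\tilde y$, so it is a multiple of the Perron vector. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $\CC^n$ into unit cubes centered at lattice points $\eta$, and let $f^\sharp(\eta)$ be the supremum of $|f(w)|e^{-|w|^2/2}$ over the cube at $\eta$. The sub-mean-value inequality shows that $\|f^\sharp\|_{\ell^p}$ is comparable to $\|f\|_p$ for entire $f$; see \cite[Chapter 2]{Zh}. In particular $\|f\|_\infty\leq C\|f\|_p$.

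Suppose that $T$ is bounded, and let $e_w(z)=e^{w\cdot z-|w|^2/2}$. Then
$$
|e_w(z)|e^{-|z|^2/2}=e^{-|z-\overline w|^2/2},\qquad |Te_w(z)|e^{-|z|^2/2}=K(z,w).
$$
The Taylor polynomials of $e_w$ converge to it in $\FF^p$, so the bound for $T$ holds for finite linear combinations of these functions. Hence $K$ is bounded, and Lemma \ref{rigid} gives (1) and (2).

Let $v=(v',v'')$ be the Perron vector of a critical block, and fix $(z_0,w_0)$ with $K(z_0,w_0)>0$. If $v''=0$, then $K(\cdot,w_0)$ is invariant under translation by $\RR v'$, so $q=\infty$. If $v''\neq0$, consider
$$
f_s=\sum_{j=1}^L\epsilon_je_{w_0+jsv''},\qquad|\epsilon_j|=1.
$$
The terms separate as $s\to\infty$, so $\|f_s\|_p\to L^{1/p}\|1\|_p$ for any choice of the $\epsilon_j$. By invariance, the weighted modulus of the $j$th term of $Tf_s$ is $K(z-jsv',w_0)$. If $v'=0$, we may choose the $\epsilon_j$ so that $\|Tf_s\|_\infty\geq LK(z_0,w_0)$. Since $L$ is arbitrary, $p\leq1$. If $v'\neq0$ and $q<\infty$, then $\|Tf_s\|_q\to L^{1/q}\|K(\cdot,w_0)\|_{L^q}$, and $p\leq q$. This proves (3).

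Conversely, assume (1)--(3). Since $K$ is bounded, integration in polar coordinates gives, for polynomials $f$,
\begin{equation}\label{int}
Tf(z)=\pi^{-n}\int_{\CC^n}f(w)G_T(z,\overline w)e^{-|w|^2}\,dm(w),
\end{equation}
where $m$ is Lebesgue measure. By Lemma \ref{rigid}, for any $f$ the integral is dominated according to
$$
(Tf)^\sharp(\xi)\leq\sum_\eta K^\sharp(\xi,\eta)f^\sharp(\eta),\qquad K^\sharp(\xi,\eta)=C\exp\bigl(-\delta\dist((\xi,\overline\eta),V)^2\bigr),
$$
with new constants $C,\delta>0$. It suffices to show that the matrix $K^\sharp$ is bounded from $\ell^p$ to $\ell^q$. If there is no critical $z$-block, then $V\cap(\CC^m\times\{0\})=\{0\}$ by the last statement of the lemma. The columns of $K^\sharp$ are then uniformly bounded in $\ell^r$, for each $r>0$. The same holds for the rows if there is no critical $w$-block.

Let $q=\infty$. If there is no critical $w$-block, then $K^\sharp$ is bounded on $\ell^\infty$. Otherwise $p\leq1$, and $K^\sharp$ is bounded from $\ell^1$ to $\ell^\infty$.

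Let $q<\infty$, so that there is no critical $z$-block. If there is no critical mixed block, then $V\subseteq\{0\}\times\CC^n$ and $K^\sharp(\xi,\eta)=e^{-\delta|\xi|^2}b(\eta)$. Here $b$ is bounded, and $b$ is summable unless there is a critical $w$-block, in which case $p\leq1$. This settles the case. If there is a critical mixed block, then $p\leq q$, and it is enough that $K^\sharp$ is bounded on $\ell^p$. For $p\leq1$ this follows from the bound on the columns. For $p>1$ there is no critical $w$-block, and Schur's test applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilbert}]
Part (a) is the case $p=q=2$. The condition in (b) says that the $L^2$-norms of $K(\cdot,w)$ and $K(z,\cdot)$ are uniformly bounded, which is clearly necessary. It implies that $K$ is bounded, and the invariance in Lemma \ref{rigid} then excludes critical blocks that are not mixed.

The last two conditions in (c) are equivalent by Corollary \ref{member}. If $\rho(M)<1$, the same holds with $\alpha$ replaced by some $\alpha'\gg\alpha$. Then $T$ factors through the inclusion $\FF_\alpha\to\FF_{\alpha'}$, whose singular values are $\prod_j(\alpha_j/\alpha_j')^{\gamma_j/2}$, $\gamma\in\NN^n$. So $T$ is in every Schatten class. If $T$ is bounded and there is a critical block, then $e_{w_0+sv''}\to0$ weakly as $s\to\infty$, while the norm of its image is a positive constant. Hence $T$ is not compact.
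\end{proof}

\section{The maximal domain}

One may ask whether spaces other than the $\FF_\alpha$ would allow $T$ to act on more Lee--Yang functions. The next theorem shows that, for extension by continuity, they would not.

\begin{theorem}\label{domain}
Let $f\in\LY_n$ and $B=A_f$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\rho(RB)<1$.
\item[(b)] There are $\alpha$ and $\beta$ such that $f\in\FF_\alpha$ and $T:\FF_\alpha\to\FF_\beta$ is bounded.
\item[(c)] $Tf_k$ converges whenever $f_k\in\LY_n$ are polynomials converging to $f$.
\end{enumerate}
In that case the limit $Tf$ is either zero, or it lies in $\LY_m$ and
\begin{equation}\label{transport}
A_{Tf}=P+QB(I-RB)^{-1}Q^\top.
\end{equation}
\end{theorem}

We say that $f$ is in the \emph{domain} of $T$ if these conditions hold. The last conclusion of Theorem \ref{branden} has an exact range of its own.

\begin{theorem}\label{classes}
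The following are equivalent.
\begin{enumerate}
\item[(a)] Every $f\in\LY_\alpha$ is in the domain of $T$, and $Tf\in\LY_\beta\cup\{0\}$.
\item[(b)] $\rho(M)\leq1$ and $\rho(\beta^{-1}P)<1$.
\end{enumerate}
\end{theorem}

Thus the operator in Example \ref{diff} maps $\LY_\alpha$ into $\LY_\beta\cup\{0\}$ if and only if $\alpha^{-1}-\beta^{-1}-A_g$ is positive semidefinite, whether or not it is bounded.

\begin{lemma}\label{nonzero}
Let $\lambda$ be a nonzero bounded functional on $\FF_\alpha$, and let $\phi\in\LY_\alpha$. Then $(s,w)\mapsto\lambda\bigl(\phi(z+s)e^{w\cdot z}\bigr)$ is an entire function that is not identically zero.
\end{lemma}

\begin{proof}
By Corollary \ref{member}, $\phi\in\FF_{\alpha'}$ for some $\alpha'\ll\alpha$. Hence $\phi(z+s)e^{w\cdot z}$ is an entire $\FF_\alpha$-valued function of $(s,w)$. Its values span a dense subspace, because the Weyl operators act irreducibly on $\FF_\alpha$ \cite[Chapter 1]{Fo}.
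\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Assume (a). The nonnegative matrix $\left(\begin{smallmatrix}0&R\\B&0\end{smallmatrix}\right)$ has spectral radius less than one, so there are $x,y\in\RR_+^n$ with $Ry\ll x$ and $Bx\ll y$. With $\alpha_j=y_j/x_j$ we have $\alpha^{-1}Bx\ll x$ and $\alpha Ry\ll y$. Therefore
\begin{equation}\label{weight}
\rho(\alpha^{-1}B)<1\quad\text{and}\quad\rho(\alpha R)<1.
\end{equation}
So $f\in\FF_\alpha$, and $\rho(M)<1$ when all $\beta_j$ are large. This proves (b). That (b) implies (c) follows from Corollary \ref{member}, and $Tf\in\LY_m\cup\{0\}$ by Theorem \ref{branden}.

Next we derive \eqref{transport} from (a). Rescale so that \eqref{weight} holds with $\alpha=\one$, that is, $\|B\|<1$ and $\|R\|<1$. Write $G_T=e^{u\cdot Au/2}g$ and $f=e^{w\cdot Bw/2}f_0$. The integrand in \eqref{int} is $f(w)G_T(z,w')e^{-w\cdot w'}$ at $w'=\overline w$. It extends to an entire function of $(\Re w,\Im w)\in\CC^{2n}$, with Gaussian decay in every tube of bounded width around $\RR^{2n}$. By Cauchy's theorem we may replace $(w,w')$ by $(w+a,w'+b)$ for any $a,b\in\CC^n$. We choose the critical point of the quadratic exponent, which is given by
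\begin{equation}\label{saddle}
b=Ba,\qquad a=Q^\top z+Rb.
\end{equation}
With $A'$ the right-hand side of \eqref{transport}, we have $A'z=Pz+Qb$ and
$$
Tf(z)=e^{z\cdot A'z/2}\,\pi^{-n}\int_{\CC^n}e^{w\cdot Bw/2+\overline w\cdot R\overline w/2-|w|^2}f_0(w+a)\,g(z,\overline w+b)\,dm(w).
$$
Since $a$ and $b$ are linear in $z$, the integral has minimal type. Now \eqref{transport} follows from the uniqueness in Theorem \ref{gauss}.

We record a special case. Let $\lambda$ be a functional with symbol $G\in\LY_n$ and $A_G=R$. Let $\phi\in\LY_n$ satisfy $\rho(RA_\phi)<1$, and put $F(w)=\lambda(\phi e^{w\cdot z})$. Then $F$ is the image of $\phi$ under the operator with symbol $G(z+w)$. This is clear for polynomials $\phi$, and follows in general from Corollary \ref{member}. For that operator $P=Q=R$, so
\begin{equation}\label{functional}
F\equiv0,\quad\text{or}\quad F\in\LY_n\ \text{ and }\ A_F=(I-RA_\phi)^{-1}R.
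\end{equation}

It remains to prove that (c) implies (a). Fix $z_0\in\Pi^m$ and let $\lambda(\phi)=(T\phi)(z_0)$. Its symbol $G_T(z_0,\cdot)$ is in $\LY_n$ and has matrix $R$. By (c) there are a constant $C$ and an open neighborhood $W$ of $f$, in the space of entire functions, such that $|\lambda(\phi)|\leq C$ for all polynomials $\phi\in W\cap\LY_n$. By what we have proved, the bound persists for all $\phi\in W\cap\LY_n$ with $\rho(RA_\phi)<1$. Let $\ell=z_1+\cdots+z_n$ and
$$
E=(1+\sigma\ell)(1+\tau\ell^2/k)^k,\qquad k\geq1,\quad0\leq\sigma,\tau\leq\epsilon.
$$
These polynomials are in $\LY_n$, and $|E-1|\leq e^{\epsilon|\ell|+\epsilon|\ell|^2}-1$. We may therefore fix $\epsilon>0$ and an open neighborhood $W'$ of $f$ such that $E\phi\in W$ for all such $E$ and all $\phi\in W'$.

Suppose that $r=\rho(RB)\geq1$, and let $0<t<r^{-1/2}$. We claim that there is $\phi\in W'\cap\LY_n$ with $A_\phi=t^2B$ and $F(w)=\lambda(\phi e^{w\cdot z})\not\equiv0$. Put $\theta=\log(1/t)>0$ and
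$$
\phi_k=\prod_{j=1}^n\Bigl(1+\frac\theta kz_j\partial_j\Bigr)^k\bigl[f(tz)\bigr].
$$
Each factor preserves $\LY_n$, since $1/z_j+(\theta/k)h_j$ has positive real part on $\Pi^n$ by Lemma \ref{mono}. Clearly $A_{\phi_k}=t^2B$. The coefficient of $z^\gamma$ in $\phi_k$ is that of $f$ multiplied by $\prod_jt^{\gamma_j}(1+\theta\gamma_j/k)^k$, which lies in $(0,1]$ and tends to $1$. So $\phi_k\in W'$ for large $k$. By Lemma \ref{nonzero} we may take $\phi(z)=\phi_k(z+s)$ for a suitable small $s\in\Pi^n$.

Let $\psi(\zeta)=F(\zeta\one)$, so that $\psi^{(j)}(0)=\lambda(\ell^j\phi)$. As a function of $\tau$, $\lambda(E\phi)$ is a polynomial of degree at most $k$ that is bounded by $C$ on $[0,\epsilon]$. By Chebyshev's theorem its coefficient of $\tau^k$ is at most $C(4/\epsilon)^k$ in modulus, that is,
$$
\bigl|\psi^{(2k)}(0)+\sigma\psi^{(2k+1)}(0)\bigr|\leq C(4k/\epsilon)^k.
$$
Taking $\sigma=0$ and $\sigma=\epsilon$, and using $k^k/(2k)!\leq e^k/k!$, we get
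$$
|\psi(\zeta)|\leq C'(1+|\zeta|)\exp(4e|\zeta|^2/\epsilon).
$$
By Theorem \ref{gauss}, $s^{-2}\log|\psi(s)|\to\frac12\one\cdot A_F\one$ as $s\to+\infty$. Hence the entries of the nonnegative matrix $A_F=(I-t^2RB)^{-1}R$ have sum at most $8e/\epsilon$, for every $t<r^{-1/2}$. But $A_FB$ has the eigenvalue $r/(1-t^2r)$, which is unbounded. This contradiction proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Rescale so that $\alpha=\one$ and $\beta=\one$. Assume (b), and let $f\in\LY_\alpha$ and $B=A_f$. Then $\|B\|<1$ and $\|R\|\leq1$, so $f$ is in the domain. By Corollary \ref{member} we must show that the nonnegative matrix $A'$ in \eqref{transport} has spectral radius less than one. Otherwise $A'z=rz$ with $r\geq1$ and $z\neq0$ real. With $a,b$ as in \eqref{saddle} we have $M(z,b)=(rz,a)$, whence
$$
r^2|z|^2+|a|^2\leq|z|^2+|b|^2\leq|z|^2+\|B\|^2|a|^2.
$$
Thus $a=b=0$ and $Pz=rz$, contrary to $\rho(P)<1$.

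Assume (a), and let $0<t<1$. The functions $f=e^{tz\cdot z/2+w\cdot z}$, $w\in\Pi^n$, are in $\LY_\alpha$, so $t\rho(R)<1$. A translate of $e^{tz\cdot z/2}$ is a multiple of $e^{tz\cdot z/2+w\cdot z}$ for some $w\in\CC^n$. So Lemma \ref{nonzero} shows that $Tf\neq0$ for some $w\in\Pi^n$. By \eqref{transport} and Corollary \ref{member},
$$
I-P-Q(t^{-1}I-R)^{-1}Q^\top
$$
is positive definite. In particular $\rho(P)<1$. The displayed matrix is the Schur complement of the positive definite block $t^{-1}I-R$ in $(I\oplus t^{-1}I)-M$. Letting $t\to1$, we see that $I-M$ is positive semidefinite. Since $M$ is nonnegative, $\rho(M)\leq1$.
\end{proof}

\section{Lee--Yang theorems}

A positive measure $\mu$ on $\RR^n$ has the \emph{Lee--Yang property} if $\hat\mu(w)=\int e^{w\cdot x}d\mu(x)$ converges for all $w\in\CC^n$ and $\hat\mu\in\LY_n$. For a symmetric nonnegative matrix $J$, let
$$
d\mu_J(x)=e^{x\cdot Jx/2}\,d\mu(x).
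$$
The theorems of Newman \cite{New}, Lieb and Sokal \cite[Theorem 3.2]{LS} and Br\"and\'en \cite[Corollary 4.6]{Br} show that $\mu_J$ inherits the Lee--Yang property if $\mu$ decays fast enough in relation to $J$. The implication from (b) to (c) below is in essence their result. The new content is that (b) is forced as soon as the partition function exists.

\begin{theorem}\label{measure}
Let $\mu$ be a positive measure with the Lee--Yang property, let $R=A_{\hat\mu}$, and let $J$ be symmetric and nonnegative. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mu_J$ is a finite measure.
\item[(b)] $\rho(RJ)<1$.
\item[(c)] $\mu_J$ has the Lee--Yang property.
\end{enumerate}
In that case $A_{\hat\mu_J}=(I-RJ)^{-1}R$.
\end{theorem}

\begin{proof}
Assume (b), and choose $\alpha$ as in \eqref{weight} with $B=J$. By Tonelli's theorem and Theorem \ref{gauss},
$$
\int e^{x\cdot\alpha x/2}\,d\mu(x)=C\int_{\RR^n}\hat\mu(w)e^{-w\cdot\alpha^{-1}w/2}\,dw<\infty.
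$$
Hence $\lambda(\phi)=\int\phi\,d\mu$ is a bounded functional on $\FF_\alpha$, with symbol $\hat\mu$. The function $\phi=e^{z\cdot Jz/2}$ is in $\LY_\alpha$, being a limit of products of polynomials $1+cz_jz_k$ with $c\geq0$. Since $\hat\mu_J(w)=\lambda(\phi e^{w\cdot z})$ is positive at $w=0$, (c) and the formula follow from \eqref{functional}. Clearly (c) implies (a).

Assume (a), and suppose that $r=\rho(RJ)\geq1$. For $0\leq t<1/r$ let $\nu_t$ be $\mu_{tJ}$ normalized to a probability measure. The density of $\mu_{tJ}$ with respect to $\mu$ lies between $\min(1,e^{x\cdot Jx/2})$ and $1+e^{x\cdot Jx/2}$, so the family $\{\nu_t\}$ is tight. By the first part $\hat\nu_t\in\LY_n$. As in the proof of Theorem \ref{domain}, the sum $a_t$ of the entries of its matrix $(I-tRJ)^{-1}R$ tends to infinity as $t\to1/r$.

Let $X=x_1+\cdots+x_n$ and $\kappa(s)=\log\int e^{sX}d\nu_t$. Then $\kappa(0)=0$, and $\kappa'$ extends to $\Pi$ with nonnegative real part. For $s>0$, \eqref{lower} gives $\kappa'(s)\geq a_ts$, and \eqref{harnack} gives $\kappa'(2s)\leq2\kappa'(s)$. Hence
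$$
\kappa(s)\geq a_ts^2/2\quad\text{and}\quad\kappa(2s)\leq4\kappa(s).
$$
Choose $s>0$ with $\kappa(s)=1$, so that $s\leq\sqrt{2/a_t}$. The variable $e^{sX}$ has mean $e$ and second moment at most $e^4$. By the Paley--Zygmund inequality,
$$
\nu_t\Bigl(X\geq(1-\log2)\sqrt{a_t/2}\Bigr)\geq\nu_t\bigl(e^{sX}\geq e/2\bigr)\geq\frac1{4e^2}.
$$
This contradicts tightness.
\end{proof}

\begin{example}
Let $\mu$ be a product of single-spin measures $\mu_j$ with the Lee--Yang property, and let $r_j=\lim_{s\to+\infty}2s^{-2}\log\hat\mu_j(s)$. The ferromagnet with couplings $J$ has a finite partition function if and only if the matrix $(\sqrt{r_jr_k}\,J_{jk})$ has norm less than one, and it then has the Lee--Yang property. The non-Gaussian features of the $\mu_j$ play no role, even when the norm equals one.
\end{example}

\section{An open problem}

Our results decide when the norm of a preserver is finite, but they do not estimate its size. Let $\|T\|_p$ be the norm of $T:\FF_\one^p\to\FF_\one^p$. By Theorem \ref{main}, $\|T\|_2$ is finite if and only if both $\|T\|_1$ and $\|T\|_\infty$ are. Up to constants, the latter two are the suprema of the integrals of $K$ over $z$ and over $w$, and Schur's test gives $\|T\|_2^2\leq C\|T\|_1\|T\|_\infty$. We have not been able to prove or disprove the reverse inequality.

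\begin{problem}
Is there a constant $C=C(m,n)$ such that $\|T\|_1\|T\|_\infty\leq C\|T\|_2^2$ whenever $G_T\in\LY_{m+n}$?
\end{problem}

A positive answer would express the norm of a preserver through its symbol, up to a factor depending only on the number of variables. The classification of preservers for general convex cones \cite[Problem 5.1]{Br} is not addressed by our results.

\end{document}
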